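\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\Afs}{A_{\rm fs}}
\newcommand{\Agap}{A_{\rm gap}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Exact Response of an Interacting Radiation Plasma\\ to Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thermal radiation gives gravitational waves a plasmon gap of the order of the Hubble rate.
The associated collective mode has been studied for a collisionless medium, with the expansion treated as slow.
In this paper, we remove both restrictions.
For any scale-invariant collision operator obeying the $H$-theorem, we reduce the radiation-era dynamics exactly to an ordinary differential equation in the frequency.
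The collective poles of the adiabatic approximation are absent from its solution on every Riemann sheet.
We prove that the complex transfer function of primordial tensor modes lies in the disc with diameter $[1-5f/9,\,1]$, where $f$ is the energy fraction of the responding species.
No such interaction can amplify the spectrum.
The transfer function is also analytic in the wavenumber, which leads to two exact sum rules.
The phase shift integrated over $\ln k$ is independent of the form and strength of the collisions, and the integrated suppression of the spectrum is fixed by the shear viscosity.
A version of the phase sum rule extends to decoupling species.
Finally, we bracket Weinberg's damping factor in closed form and show that, for $f=1$, the gap alone accounts for at least $87\%$ of the damping.
\end{abstract}

\section{Introduction}

A hot medium shifts the frequency of a wave and attenuates it.
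For gravitational waves in the radiation era, the responding medium also drives the expansion.
Its effect is then of order unity at horizon entry, where neither the expansion nor the backreaction is a small correction.

Ota~\cite{Ota} recently examined this problem as one of collective excitations.
The hard-thermal-loop response on a Friedmann--Lema\^itre--Robertson--Walker (FLRW) background reproduces the kinetic equation of Refs.~\cite{RS,Weinberg}; see Refs.~\cite{Frob,OZZ} for fields with spin.
With the conformal Hubble rate $\cH$ held fixed, Ref.~\cite{Ota} found a gapped mode with $\omega_p^2=8\cH^2/5$.
It also showed that superhorizon modes stay frozen, and that the Ward identities exclude the local state response that had caused secular growth in earlier work.
Two questions remain.
First, the adiabatic approximation cannot separate the pole from the Landau cut, so the status of the mode and its role in the damping are undecided.
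Second, the symmetry argument does not exclude nonlocal modifications of the kernel.
Collisions produce precisely such modifications.

Much is known for free streaming.
The solution is available as a power series~\cite{RS} and as a Bessel series~\cite{DR}.
Bashinsky~\cite{Bashinsky} showed that causality forbids a phase shift and obtained the damping factor to first order in the free-streaming fraction.
Collisions have been treated in relaxation-time and viscous models~\cite{BPP,Miron,LW,Fanizza,Savla}.
The closest study is that of Loverde and Weiner~\cite{LW}, who followed decoupling and recoupling species numerically.
We are not aware of results that hold through horizon entry for a general collision operator.

\medskip
In this paper, we derive such results.
Let a fraction $f\le1$ of the radiation be described by kinetic theory.
A primordial mode of unit initial amplitude behaves at late times as
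\begin{align}
 h\simeq A(k)\,\frac{\sin[k\tau-\delta(k)]}{k\tau},\qquad \cT(k)\equiv A\,e^{i\delta}. \label{defT}
\end{align}
We denote by $\Afs(f)$ the value of $A$ without collisions.
For every scale-invariant collision operator and every $k$, we prove
\begin{align}
 \left|\cT(k)-1+\frac{5f}{18}\right|\le\frac{5f}{18}. \label{disc}
\end{align}
When all the kinetic species collide, we further obtain
\begin{align}
 \int_0^\infty\frac{dk}{k}\,\delta(k)=\frac{\pi}{2}\ln\frac{1}{\Afs(f)},\qquad
 \int_0^\infty\frac{dk}{k^2}\,\ln\frac{1}{A(k)^2}=\frac{3\pi\eta}{a\rho}, \label{rules}
\end{align}
where $\eta$ is the shear viscosity and $\rho$ is the total energy density.
These relations hold to all orders in $f$ and in the collision rate.
They follow from an exact differential equation in the frequency, which replaces the adiabatic dispersion relation and settles the question of its poles.

Sum rules based on analyticity are classical~\cite{Bode}.
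They have been applied to gravitational lensing~\cite{TS} and to graviton production by the background~\cite{AS}.
What is new here is the required analyticity and positivity for a dissipative medium coupled self-consistently to gravity.

\medskip
The paper is arranged as follows.
Section~\ref{secresp} formulates the response with collisions and excludes secular growth.
Section~\ref{secexact} derives the frequency-space equation and the transfer function.
Section~\ref{secrules} proves Eqs.~\eqref{disc} and \eqref{rules}.
Section~\ref{secgap} evaluates the contribution of the gap to the collisionless damping, and Sec.~\ref{secconc} concludes.

\section{Linear response with collisions}
\label{secresp}

We first write the Einstein--Boltzmann system in a form that exposes the positivity of the collision operator.
We then derive two energy estimates from it.

\subsection{Setup}

We take $g_{ij}=a^2(\delta_{ij}+h_{ij})$ with $a\propto\tau$, so that $\cH=1/\tau$.
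Consider one circular polarization, $h_{ij}=h(\tau)e_{ij}e^{i\vec k\cdot\vec x}$ with $e^*_{ij}e_{ij}=1$.
A fraction $0<f\le1$ of the energy is carried by massless species $b$, with thermal distributions $n_b(q)$ in the comoving momentum.
The rest is a perfect fluid.
We write the perturbed distributions as $\delta n_b=q\,\partial_qn_b\,X_b$ and define
\begin{align}
 \langle X,Y\rangle=\frac{32\pi G}{a^2\cH^2}\sum_b\int\frac{d^3q}{(2\pi)^3}\,(-q^2\partial_qn_b)\,X_b^*Y_b,\qquad
 u=\frac12e_{ij}\hat q^i\hat q^j . \label{inner}
\end{align}
This inner product is positive and time independent.
With $\mu=\hat k\cdot\hat q$, the linearized Einstein and Boltzmann equations~\cite{Weinberg,LW} become
\begin{align}
 h''+2\cH h'+k^2h&=-\cH^2\sigma,\qquad \sigma\equiv\langle u,X\rangle, \label{ein}\\
 X'+(ik\mu+C)X&=u\,h'. \label{boltz}
\end{align}
Since $|u|^2=(1-\mu^2)^2/16$, the Friedmann equation gives
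\begin{align}
 \langle u,F(\mu)u\rangle=3f\int_{-1}^1\frac{d\mu}{2}(1-\mu^2)^2F(\mu),\qquad \|u\|^2=\frac{8f}{5}. \label{moments}
\end{align}
For $C=0$ and $f=1$, eliminating $X$ yields the integro-differential equation of Ref.~\cite{Ota}.

The linearized collision operator $C$ acts on perturbations of helicity two.
We assume only the following properties.
\begin{enumerate}
\item $C$ is self-adjoint and nonnegative in the inner product~\eqref{inner}. This is the linearized form of detailed balance and the $H$-theorem~\cite{AMY}. It may be unbounded and may mix species and momenta.
\item $C$ is real and invariant under rotations and reflections. Then $h$ is real and even in $k$ for real initial data.
\item The null space of $C$ consists of the species that do not collide. We denote their energy fraction by $f_0\le f$. Conserved charges, energy and momentum give no zero modes, because they have helicity $0$ or $\pm1$.
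\item $C$ is independent of $\tau$. This is scale invariance: the physical rates are proportional to the temperature.
\end{enumerate}
The last property is not needed in Sec.~\ref{secnogo} and is relaxed in Sec.~\ref{secdec}.

\subsection{No-go for secular growth}
\label{secnogo}

Let us define $\mathcal E=|h'|^2+k^2|h|^2+\cH^2\|X\|^2$.
The terms that couple $h'$ to $\sigma$ cancel in its derivative, and we find
\begin{align}
 \mathcal E'=-4\cH|h'|^2-2\cH^3\|X\|^2-2\cH^2\langle X,CX\rangle\le0. \label{lyap}
\end{align}
Only the scaling $\cH^2\langle\cdot,\cdot\rangle\propto a^{-2}$ was used.
Hence Eq.~\eqref{lyap} holds on any expanding flat FLRW background and for any $C(\tau)\ge0$.

The primordial mode is the solution with $h(0)=1$, $X(0)=0$, and $h'$ bounded near $\tau=0$.
It obeys
\begin{align}
 h'(\tau)=-\frac{1}{\tau^2}\int_0^\tau dt\,\left[k^2t^2h(t)+\sigma(t)\right],\qquad
 |\sigma(t)|\le\frac{8f}{5}\int_0^t|h'|. \label{volt}
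\end{align}
The bound on $\sigma$ follows because the homogeneous part of Eq.~\eqref{boltz} does not increase $\|X\|$.
On a short interval, Eq.~\eqref{volt} is a contraction for $h'$ in the supremum norm, with constant $4f/5+\mathcal O(k^2\tau^2)$.
The solution is therefore unique, with $h'=\mathcal O(\tau)$ and $X=\mathcal O(\tau^2)$.
Then $\mathcal E(0)=k^2$, and Eq.~\eqref{lyap} gives $|h|\le1$.
Inserting this into Eq.~\eqref{volt} gives $\sup|h'/\tau|\le k^2/3+(4f/15)\sup|h'/\tau|$.
Thus, at all times,
\begin{align}
 |h|\le1,\qquad |h-1|\le\frac{5k^2\tau^2}{30-8f}. \label{freeze}
\end{align}
No collision operator can produce growth or unfreeze a superhorizon mode.
One may instead start from $h=1$, $h'=X=0$ at $\tau_0\ll1/k$.
Applying Eq.~\eqref{lyap} to the difference shows that $h$ changes only by $\mathcal O(k\tau_0)$.

\medskip
At late times we use $v=\tau h$, which satisfies $v''+k^2v=-\sigma/\tau$.
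For later use we allow $\im k\ge0$ and define $\mathcal F=|e^{ik\tau}|^2(|v'|^2+|k|^2|v|^2+\|X\|^2)$.
The terms in $\mathcal F'$ proportional to $\im k$ have a nonpositive sum, since $|\mu|\le1$ and $||k|^2-k^2|=2|k|\im k$.
With $h'=v'/\tau-v/\tau^2$, the coupling terms reduce to $-2|e^{ik\tau}|^2\re(\sigma^*v)/\tau^2$.
Hence
\begin{align}
 \mathcal F'+2|e^{ik\tau}|^2\langle X,CX\rangle\le\frac{\|u\|}{|k|\tau^2}\,\mathcal F. \label{late}
\end{align}
The coefficient on the right is integrable at infinity.
For real $k$, it follows that $v$, $v'$ and $\sigma$ are bounded, and that $h''=\mathcal O(1/\tau)$.

\section{Exact dynamics in frequency space}
\label{secexact}

The system is not invariant under time translations, so it has no algebraic dispersion relation.
However, its time dependence is a single power of $\tau$, which becomes a derivative in frequency space.
In this section, we use this fact to locate the singularities of the solution and to compute $\cT$.

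\subsection{Differential equation in the frequency}

Let $\tilde h(\omega)=\int_0^\infty d\tau\,e^{i\omega\tau}h$ for $\im\omega>0$, and similarly for the other variables.
Equation~\eqref{boltz} gives
\begin{align}
 \tilde\sigma=\Pi(\omega,k)\left(\tilde h-\frac i\omega\right),\qquad
 \Pi(\omega,k)\equiv\omega\,\langle u,(\omega-k\mu+iC)^{-1}u\rangle. \label{defPi}
\end{align}
The numerical range of $k\mu-iC$ lies in the half strip $|\re\omega|\le k$, $\im\omega\le0$.
Hence $\Pi$ is analytic outside this half strip.
For $C=0$ we have $\Pi=f\cI(\omega/k)$, where $\cI$ is the function in the dispersion relation of Ref.~\cite{Ota}:
\begin{align}
 \cI(1/w)&=\frac{5}{w^2}-\frac{3}{w^4}+\frac{3(1-w^2)^2}{w^5}\operatorname{artanh}w=\sum_{j\ge0}\cI_jw^{2j},\notag\\
 \cI_j&=\frac{24}{(2j+1)(2j+3)(2j+5)}. \label{defI}
\end{align}
It increases from $\cI_0=8/5$ at $w=0$ to $2$ at $w=1$.

We now transform the equation for $v$, using $v(0)=0$, $v'(0)=1$ and $\tilde v=-i\partial_\omega\tilde h$:
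\begin{align}
 R(\omega)\equiv i(\omega^2-k^2)\,\partial_\omega\tilde h=1-\int_0^\infty d\tau\,e^{i\omega\tau}\frac{\sigma}{\tau}. \label{defR}
\end{align}
One more derivative removes the factor $1/\tau$, and we arrive at
\begin{align}
 \partial_\omega\!\left[(\omega^2-k^2)\,\partial_\omega\tilde h\right]+\Pi(\omega,k)\left(\tilde h-\frac i\omega\right)=0. \label{ode}
\end{align}
No approximation has been made to Eqs.~\eqref{ein} and \eqref{boltz}.
For $C=0$, the discontinuity of Eq.~\eqref{ode} across the cut corresponds to the singular integro-differential equation for the self-similar Green function in Ref.~\cite{Bashinsky}.
Away from the cut, the equation is local.

\subsection{Absence of collective poles}

A solution of a linear differential equation can be continued along any path on which the coefficients are analytic and the leading coefficient is nonzero.
Therefore $\tilde h$ can be singular at finite $\omega$ only at $\omega=\pm k$ and at the singularities of $\Pi/\omega$.
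The latter belong to the matter response alone.
Coupling the medium to gravity creates no further singularity.

For $C=0$, the only finite singularities of $\Pi/\omega$ on any sheet are the branch points $\omega=\pm k$.
Hence \emph{the exact solution has no collective pole on any Riemann sheet}.
The same is true for arbitrary $h$ and $h'$ given at $\tau_0>0$ with $X(\tau_0)=0$.
Such data only change the source in Eq.~\eqref{ode} to $e^{i\omega\tau_0}$ times a combination of a polynomial and $\Pi/\omega$.

Reference~\cite{Ota} found a pair of poles with $\im\omega>0$ and a cut displaced by $i\cH$, and cautioned against reading the former as a rate.
We see that both features result from holding $\cH$ fixed.
The gap itself survives in the exponents at $\omega=\infty$.
The homogeneous collisionless solutions behave there as
\begin{align}
 \tilde h\sim\omega^{-1/2\pm\alpha},\qquad \alpha^2=\frac14-\frac{8f}{5}. \label{alpha}
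\end{align}
They correspond to the known solutions that are singular at $\tau=0$~\cite{RS}.

\subsection{Transfer function}
\label{sectransfer}

We now restrict Eq.~\eqref{ode} to real $\omega>k$ and introduce a rapidity $z$:
\begin{align}
 w=\frac k\omega=\tanh z,\qquad \phi(z)=-ik\tilde h-\tanh z,\qquad \phi_0(z)=z-\tanh z.
\end{align}
With a dot denoting $d/dz$, we have $\dot\phi=R-\operatorname{sech}^2z$ and
\begin{align}
 \ddot\phi+U\phi=S,\qquad U\equiv\frac{\Pi(k\coth z,k)}{\sinh^2z},\qquad S\equiv\ddot\phi_0=\frac{2\sinh z}{\cosh^3z}. \label{rap}
\end{align}
We will show that $\cT=\dot\phi(\infty)$, where $\phi$ is the solution that is $\mathcal O(z^3)$ at the origin.

Let us begin with the potential.
For a bounded, strictly positive operator $B$ and $D\ge0$,
\begin{align}
 (B+iD)^{-1}=B^{-1/2}\left(1+iB^{-1/2}DB^{-1/2}\right)^{-1}B^{-1/2}. \label{fact}
\end{align}
We take $B=1-w\mu$ and $D=wC/k$.
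Let $\nu_w$ be the spectral measure of $wB^{-1/2}CB^{-1/2}$ in the vector $B^{-1/2}u$.
Then
\begin{align}
 \Pi(k/w,k)=\int_{[0,\infty)}\frac{d\nu_w(\lambda)}{1+i\lambda/k},\qquad
 \int d\nu_w=f\cI(1/w),\qquad \nu_w(\{0\})=f_0\cI(1/w). \label{spec}
\end{align}
The measure is positive and independent of $k$.
We use Eq.~\eqref{spec} to define $U$ for $\im k\ge0$, $k\neq0$.
The integrand then lies in the convex set $\re x\ge|x|^2$, so that
\begin{align}
 \re U\ge\frac{|U|^2}{U_0},\qquad |U|\le U_0\equiv\frac{f\cI(\coth z)}{\sinh^2z}\le\frac{2}{z^2}. \label{sector}
\end{align}
Here $U_0$ is the collisionless potential.

\medskip
Next, we fix the boundary condition at $z=0$, for real $k>0$.
By Sec.~\ref{secnogo}, $h''$ is square integrable.
Its transform has modulus $\omega^2|\phi|/k$, so Plancherel's theorem gives $\int_0^1|\phi|^2z^{-6}dz<\infty$.
The Cauchy--Schwarz inequality then yields $\int_0^z|U\phi|=\mathcal O(z^{3/2})$.
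Thus $\phi$ is a linear function plus $\mathcal O(z^{5/2})$, and the same integrability forces the linear function to vanish.
We obtain
\begin{align}
 \phi=\phi_0-\mathcal K\phi,\qquad (\mathcal K\phi)(z)\equiv\int_0^zdy\,(z-y)\,U(y)\phi(y). \label{born}
\end{align}
The solution is unique in this class, because $\mathcal K$ reduces $\sup|\phi|/z^{5/2}$ by at least the factor $8/15$.

To construct it, we write Eq.~\eqref{defI} as $\cI=3-w^{-2}+3(1-w^2)^2w^{-5}\phi_0$ and use $dz/\sinh^2z=dw/w^2$.
One checks by differentiation that
\begin{align}
 \int_0^zU_0\phi_0\,dy=f\left[\frac1{18}+\frac{w^2}{2}-\frac{1-w^2}{w}\phi_0-\frac{(1-w^2)^3}{2w^6}\phi_0^2\right].
\end{align}
In particular,
\begin{align}
 \theta\equiv\int_0^\infty U_0\phi_0\,dz=\frac{5f}{9}. \label{theta}
\end{align}
The indefinite integral is a series in $w^2$ with positive coefficients and no constant term.
It is therefore at most $\theta w^2=\theta\dot\phi_0$.
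Hence $\|\mathcal K\|\le\theta<1$ in the norm $\sup|\phi/\phi_0|$, and $\phi=\sum_n(-\mathcal K)^n\phi_0$.

\medskip
Finally, we take $\omega\to k$.
In the quadrant $\re\omega>k$, $\im\omega\ge0$, we apply Eq.~\eqref{fact} with $B=\re\omega-k\mu$ and $D=C+\im\omega$.
This gives $|\Pi/\omega|\le2f/k$, which extends to $\re\omega=k$, $\im\omega>0$ by continuity.
We integrate the pair
\begin{align}
 \partial_\omega\tilde h=-\frac{iR}{\omega^2-k^2},\qquad \partial_\omega R=-i\Pi\left(\tilde h-\frac i\omega\right)
\end{align}
inward along rays from a small quarter circle $|\omega-k|=r$.
The first equation bounds the change of $\tilde h$ by a constant times $\sup|R|\,\ln(r/|\omega-k|)$.
The second then bounds $\sup|R|$ by a constant plus $\mathcal O(r)\sup|R|$.
Thus $R$ is bounded, and $\partial_\omega R$ is at most logarithmic.
It follows that $R$ has the same limit along the real axis and along $\omega=k+i\varepsilon$.

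The latter limit is the Abel limit, as $\tau\to\infty$, of
\begin{align}
 J(\tau)\equiv e^{ik\tau}(v'-ikv)=1-\int_0^\tau dt\,e^{ikt}\frac{\sigma}{t}. \label{defJ}
\end{align}
Littlewood's Tauberian theorem states that an Abel-summable integral converges if its integrand is $\mathcal O(1/t)$~\cite{Korevaar}.
Since $\sigma$ is bounded, $J(\infty)$ exists.
This establishes Eq.~\eqref{defT} with $\cT=J(\infty)$, and
\begin{align}
 \cT(k)=\dot\phi(\infty)=1-\int_0^\infty dz\,U\sum_{n\ge0}(-\mathcal K)^n\phi_0. \label{Tseries}
\end{align}
The $n$th term is bounded by $\theta^{n+1}$.
For $C=0$, the potential is real and independent of $k$.
We then recover $\delta=0$ and $\Afs=1-5f/9+\mathcal O(f^2)$, in agreement with Ref.~\cite{Bashinsky}.

\section{Bounds and sum rules}
\label{secrules}

We now turn to the consequences of Eq.~\eqref{Tseries} for a general collision operator.
The series converges uniformly, so $\cT$ is analytic for $\im k>0$, with $\cT(-k^*)=\cT(k)^*$.
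It also continues across the real axis at $k\ne0$.
Indeed, $|1+i\lambda/k|\ge\cos\varepsilon$ for $-\varepsilon\le\arg k\le\pi+\varepsilon$, and the series still converges when $\cos\varepsilon>\theta$.
Dominated convergence in Eqs.~\eqref{spec} and \eqref{Tseries} gives the limits in the closed upper half plane,
\begin{align}
 \cT(\infty)=\Afs(f),\qquad \cT(0)=\Afs(f_0), \label{limits}
\end{align}
with $\Afs(0)=1$.

\subsection{Universal bound}

Let us prove Eq.~\eqref{disc} for all $\im k\ge0$.
The strategy resembles the circle criterion of feedback theory~\cite{Zames}: we combine the pointwise condition~\eqref{sector} with an energy identity.
We write $\phi=\phi_0(1-\zeta)$ and define
\begin{align}
 j\equiv U\phi=\phi_0\ddot\zeta+2\dot\phi_0\dot\zeta+S\zeta,\qquad N\equiv\frac{|j|^2}{U_0\phi_0}. \label{defj}
\end{align}
Then $\int_0^\infty j\,dz=1-\cT$.
Multiplying the first inequality in Eq.~\eqref{sector} by $|\phi|^2/\phi_0$ gives $\re j\ge N+\re(\zeta^*j)$.
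Inserting Eq.~\eqref{defj} in the last term, we find
\begin{align}
 2\re j\ge2N+\frac{d^2}{dz^2}\left(\phi_0|\zeta|^2\right)+S|\zeta|^2-2\phi_0|\dot\zeta|^2. \label{step1}
\end{align}
To control the negative term, we introduce
\begin{align}
 E=\beta\left(\phi_0|\dot\zeta|^2+S|\zeta|^2\right)\ge0,\qquad \beta=\frac{3\phi_0}{4\dot\phi_0}.
\end{align}
Equation~\eqref{defj} gives
\begin{align}
 \dot E=(\dot\beta\phi_0-3\beta\dot\phi_0)|\dot\zeta|^2+\frac{d(\beta S)}{dz}|\zeta|^2+2\beta\re(\dot\zeta^*j). \label{Edot}
\end{align}
The coefficients obey three inequalities:
\begin{align}
 \dot\beta\phi_0-3\beta\dot\phi_0\le-\frac32\phi_0,\qquad
 \frac{d(\beta S)}{dz}\le\frac S2,\qquad
 \beta^2U_0\le\frac\theta4. \label{three}
\end{align}
The first follows from $\dot\beta=\frac34(1-\phi_0S/\dot\phi_0^2)\le\frac34$.
For the second, note that $\beta S=3\phi_0/\sinh2z$, whose derivative is $\frac34S-6\phi_0\cosh2z/\sinh^22z$.
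The subtracted term is at least $S/4$, because $\phi_0\ge\frac13\tanh^3z$ and $\cosh2z\ge\cosh^2z$.

For the third, let $c=\cosh z$ and $g=\sinh z\tanh^2z\,[1+1/(10c^2)]$.
Using the tangent-line bound $c^{-3}\ge4/(3c)-16/27$, we have
\begin{align}
 \frac{\dot g}{\dot\phi_0}=c+\frac{19}{10c}+\frac{2}{5c^3}\ge c+\frac{73}{30c}-\frac{32}{135}\ge2\sqrt{\frac{73}{30}}-\frac{32}{135}>\frac{20}{7}.
\end{align}
Hence $\phi_0\le7g/20$.
Equation~\eqref{defI} also implies $\cI\le\frac85+\frac25w^2=2[1-1/(5c^2)]$.
Therefore
\begin{align}
 \beta^2U_0\le\frac{441f}{3200}\left(1+\frac{1}{10c^2}\right)^2\left(1-\frac{1}{5c^2}\right)\le\frac{441f}{3200}<\frac{5f}{36}=\frac\theta4,
\end{align}
which completes the proof of Eq.~\eqref{three}.

\medskip
The last term of Eq.~\eqref{Edot} is at most $\frac12\phi_0|\dot\zeta|^2+2\beta^2U_0N$.
Equation~\eqref{three} then gives $2\dot E\le S|\zeta|^2-2\phi_0|\dot\zeta|^2+\theta N$, and Eq.~\eqref{step1} becomes
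\begin{align}
 2\re j\ge(2-\theta)N+\frac{d^2}{dz^2}\left(\phi_0|\zeta|^2\right)+2\dot E.
\end{align}
We integrate this over $z$.
At the origin, $\zeta=\mathcal O(1)$ and $\dot\zeta=\mathcal O(1/z)$, so the boundary terms vanish.
At infinity, both $\zeta$ and $d(\phi_0\zeta)/dz$ tend to $1-\cT$, so $d(\phi_0|\zeta|^2)/dz\to|1-\cT|^2$.
The boundary value of $E$ is nonnegative and can be dropped.
Moreover, the Cauchy--Schwarz inequality and Eq.~\eqref{theta} give $|1-\cT|^2\le\theta\int N\,dz$.
We conclude that
\begin{align}
 |1-\cT|^2\le\theta\,\re(1-\cT),
\end{align}
which is Eq.~\eqref{disc}.
In particular,
\begin{align}
 1-\frac{5f}{9}\le A(k)\le1,\qquad |\sin\delta(k)|\le\frac{5f}{18-5f}. \label{Abound}
\end{align}
The spectrum never exceeds that of free propagation, and the first-order formula of Ref.~\cite{Bashinsky} is a lower bound for every $f$ and $C$.
The upper bound is approached as $k\to0$ when $f_0=0$.
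The lower bound is approached as $k\to\infty$, up to $\mathcal O(f^2)$.

\subsection{Phase sum rule}

The disc~\eqref{disc} lies in $\re\cT\ge4/9$.
Hence $\ln\cT=\ln A+i\delta$ is analytic and bounded in the upper half plane.
Cauchy's theorem gives the Kramers--Kronig relation
\begin{align}
 \delta(k)=-\frac{2k}{\pi}\,{\rm P}\!\!\int_0^\infty dp\,\frac{\ln A(p)}{p^2-k^2}. \label{KK}
\end{align}
The power spectrum thus determines the phase of the oscillations.
Next, we integrate $k^{-1}\ln\cT$ around a half annulus centered at the origin.
The real segments contribute $2i\int\delta\,dk/k$.
The arcs tend to $i\pi\ln\cT(\infty)$ and $-i\pi\ln\cT(0)$.
With Eq.~\eqref{limits}, we obtain
\begin{align}
 \int_0^\infty\frac{dk}{k}\,\delta(k)=\frac\pi2\ln\frac{\Afs(f_0)}{\Afs(f)}. \label{phase}
\end{align}
This has the form of Bode's phase-area theorem~\cite{Bode}.
The collision operator determines where the phase shift occurs, but its area is fixed by two collisionless numbers.
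For $f=1$ and $f_0=0$, the bounds of Sec.~\ref{secgap} place the area between $0.81$ and $0.85$.

\subsection{Viscosity sum rule}

Let $f_0=0$, and suppose that $\langle u,C^{-1}u\rangle$ is finite.
In the hydrodynamic limit, $X=C^{-1}u\,h'$.
Matching Eq.~\eqref{ein} to the viscous stress $-\eta h'/a$~\cite{BPP} identifies
\begin{align}
 \langle u,C^{-1}u\rangle=\frac{6\eta}{a\rho}.
\end{align}
On the imaginary axis $k=i\kappa$, the potential is real, and
\begin{align}
 \frac w\kappa\,\Pi=\left\langle u,\left[C+\frac{\kappa}{w}(1-w\mu)\right]^{-1}u\right\rangle
\end{align}
increases to $\langle u,C^{-1}u\rangle$ as $\kappa\to0$.
In the same limit, $\phi/\phi_0\to1$ pointwise, with the bound $1/(1-\theta)$.
Dominated convergence in Eq.~\eqref{Tseries} gives
\begin{align}
 \lim_{\kappa\to0}\frac{1-\cT(i\kappa)}{\kappa}=\frac{6\eta}{a\rho}\int_0^1\frac{dw}{w^3}\,\phi_0
 =\frac{6\eta}{a\rho}\sum_{n\ge1}\frac{1}{4n^2-1}=\frac{3\eta}{a\rho}.
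\end{align}
On the other hand, Poisson's formula for the bounded harmonic function $\ln|\cT|$ reads
\begin{align}
 \frac1\kappa\ln\frac{1}{\cT(i\kappa)}=\frac1\pi\int_0^\infty\frac{dk}{k^2+\kappa^2}\ln\frac{1}{A(k)^2}.
\end{align}
The integrand is nonnegative by Eq.~\eqref{Abound}, so we may take $\kappa\to0$ by monotone convergence.
The result is
\begin{align}
 \int_0^\infty\frac{dk}{k^2}\ln\frac{1}{A(k)^2}=\frac{3\pi\eta}{a\rho}. \label{visc}
\end{align}
Here $A^2$ is the ratio of the gravitational-wave spectrum to that of free propagation.
For a plasma with a single temperature $T$ and entropy density $s=4\rho/(3T)$, the right-hand side is $4\pi(\eta/s)/(aT)$.
Because the integrand is nonnegative, the suppression in any finite band gives a lower bound on $\eta$ that is independent of the collision model.

\subsection{Decoupling and recoupling}
\label{secdec}

A version of Eq.~\eqref{phase} survives without scale invariance.
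Let $C=\gamma(\tau)C_0$, where $0<c_1\le C_0\le c_2$ and $\gamma>0$ is continuous and monotonic.
We assume that $\tau\gamma$ tends to $0$ or to $\infty$ at each end of the radiation era.
This includes the decoupling and recoupling power laws of Ref.~\cite{LW}.
We define $A_{\rm early}=\Afs(f)$ if $\tau\gamma\to0$ as $\tau\to0$, and $A_{\rm early}=1$ otherwise.
The limit $\tau\to\infty$ defines $A_{\rm late}$ in the same way.
We will show that
\begin{align}
 \int_0^\infty\frac{dk}{k}\,A(k)\sin\delta(k)=\frac\pi2\left(A_{\rm late}-A_{\rm early}\right). \label{decrule}
\end{align}

Equation~\eqref{ode} is no longer available, so we work in real time with $\im k\ge0$.
The bound on $\sigma$ in Eq.~\eqref{volt} acquires a factor $e^{t\im k}$, and the contraction holds uniformly for small $|k|\tau$.
Let $\hat X=e^{ik\tau}X$ and $\hat\sigma=e^{ik\tau}\sigma$.
Equation~\eqref{late} then bounds both $\mathcal F$ and $\int d\tau\,\langle\hat X,C\hat X\rangle$ for $|k|\tau\ge1$, uniformly in $k$.

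We estimate the tail of Eq.~\eqref{defJ} beyond a time $\tau_1\ge1/|k|$.
On the interval where $\gamma\ge|k|$, we have $|\hat\sigma|^2\le\|u\|^2\langle\hat X,C\hat X\rangle/(c_1|k|)$.
By the Cauchy--Schwarz inequality, this interval contributes $\mathcal O((|k|\tau_1)^{-1/2})$.
On the interval where $\gamma\le|k|$, we use $Y=u/(1-\mu)$, which has finite norm by Eq.~\eqref{moments}.
Equation~\eqref{boltz} gives
\begin{align}
 ik\hat\sigma=\langle Y,\hat X\rangle'+\langle Y,C\hat X\rangle-\langle Y,u\rangle e^{ik\tau}h'.
\end{align}
We divide by $ik\tau$ and integrate.
The first term is $\mathcal O(1/|k|\tau_1)$ after integration by parts.
So is the third, since $e^{ik\tau}h'=\mathcal O(1/\tau)$.
The second is $\mathcal O((|k|\tau_1)^{-1/2})$, since $|\langle Y,C\hat X\rangle|^2\le c_2|k|\|Y\|^2\langle\hat X,C\hat X\rangle$.

Thus $J$ converges to $\cT$ with a uniform error $\mathcal O((|k|\tau)^{-1/2})$.
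Since $J$ is analytic in $k$, the limit is bounded and analytic for $\im k>0$, and continuous up to real $k\neq0$.
In the variable $x=|k|\tau$, the collision rate is $\tau\gamma/x$.
As $|k|\to0$ or $\infty$ along a ray, the memory kernel therefore converges boundedly on finite ranges of $x$, either to the collisionless kernel or to zero.
The iterative solution of Eq.~\eqref{volt} converges with it.
The collisionless $\cT$ is analytic and constant on the real axis, so it equals $\Afs(f)$ on every ray.
The uniform tail estimate now gives $\cT(0)=A_{\rm late}$ and $\cT(\infty)=A_{\rm early}$.
Integrating $\cT/k$ around the half annulus proves Eq.~\eqref{decrule}.

For neutrino decoupling in an idealized radiation era with constant $f=0.40523$, the right-hand side is $-0.31$, whatever the decoupling profile within this class.

\section{Damping from the gap}
\label{secgap}

It remains to evaluate $\Afs$, which enters the phase sum rules.
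This also answers how much of the damping is due to the gap.
We set $C=0$ and expand $\phi=\sum_{n\ge1}b_nw^{2n+1}/(2n+1)$.
Differentiating Eq.~\eqref{born} once and comparing powers of $w$, we find
\begin{align}
 b_n=b_{n-1}-f\sum_{m=1}^n\frac{\cI_{n-m}}{2n(2m+1)}\,b_m,\qquad b_0=1. \label{rec}
\end{align}
These coefficients give the power series $h=\sum_n(-1)^nb_n(k\tau)^{2n}/(2n+1)!$ of Ref.~\cite{RS}.
By Eq.~\eqref{theta}, the weights $f\cI_{n-m}/[2n(2m+1)]$ sum to $\theta$ over $n\ge m\ge1$.
Suppose that $0<b_m\le1$ for $m<n$.
Summing Eq.~\eqref{rec} gives $b_n[1+f\cI_0/(2n(2n+1))]\ge1-\theta>0$, and then $b_n<b_{n-1}$.
The sequence is therefore positive and decreasing, and the series for $\phi$ converges for $w<1$.
Since $\dot\phi=(1-w^2)\sum_{n\ge1}b_nw^{2n}$, Abel's theorem yields $\Afs=\lim b_n$.

If we keep only the gap $\cI_0$, the recursion is solved by
\begin{align}
 p_n=\prod_{m=1}^n\left[1+\frac{8f/5}{2m(2m+1)}\right]^{-1},\qquad
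 \Agap\equiv p_\infty=\frac{2}{\sqrt\pi}\,\Gamma\!\left(\frac54+\frac\alpha2\right)\Gamma\!\left(\frac54-\frac\alpha2\right),
\end{align}
with $\alpha$ given in Eq.~\eqref{alpha}.
For $f=1$, this is the exact late-time amplitude of the leading gradient approximation that was integrated numerically in Ref.~\cite{Ota}.

For the full kernel, we write $b_n=p_nr_n$.
Equation~\eqref{rec} shows that $r_n$ is nonincreasing, with $r_1=1$ and
\begin{align}
 r_\infty=1-f\sum_{n>m\ge1}\frac{\cI_{n-m}}{2n(2m+1)}\,\frac{p_m}{p_{n-1}}\,r_m.
\end{align}
The off-diagonal weights sum to
\begin{align}
 \epsilon=\frac{5f}{9}-\frac{8f}{5}(1-\ln2)\simeq0.0646f.
\end{align}
Using $1\le p_m/p_{n-1}\le p_1/p_\infty$ and $r_\infty\le r_m\le1$, we obtain
\begin{align}
 \Agap-\frac{\epsilon}{1+4f/15}\le\Afs\le\frac{\Agap}{1+\epsilon}. \label{bracket}
\end{align}
For $f=0.40523$, we have $\Agap\simeq0.8247$ and $0.8010<\Afs<0.8037$.
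This interval contains Weinberg's numerical value $0.8026$~\cite{Weinberg}.
For $f=1$, we have $\Agap\simeq0.6335$ and $0.5825<\Afs<0.5951$, consistent with the reduction of about $40\%$ reported in Ref.~\cite{Ota}.
In that case $(1-\Agap)/(1-\Afs)>0.87$.
Although the gap produces no pole, it is responsible for most of the damping.
The remaining structure of the Landau cut contributes less than $13\%$.

\section{Conclusions}

We have solved the tensor response of a scale-invariant radiation plasma without the adiabatic approximation and for a general collision operator.
The dispersion relation is replaced by the differential equation~\eqref{ode}.
Its solution has no collective pole, and the gap instead sets the bulk of the damping.
Positivity of the collision operator excludes secular growth for the nonlocal kernels of kinetic theory, which the Ward identities leave open.
It also confines the transfer function to a disc.
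Together with analyticity, this relates the integrated phase shift to the collisionless damping factor, and the integrated suppression to the shear viscosity.

These results concern the mean linear response of massless species that start in equilibrium, within kinetic theory.
The sum rules apply when the radiation era covers the horizon entry of the modes that dominate the integrals.
For time-dependent rates, we have established the absence of growth and Eq.~\eqref{decrule}, but not the disc.
We have also not determined the optimal lower bound on $A$ beyond first order in $f$.
The same frequency-space reduction may be useful in the scalar sector, where it would address the phase shift of acoustic oscillations.

\end{document}
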